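\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dens}{dens}

\title{Level $1$ characters of $A_{n-1}^{(1)}$ as short sums of infinite products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dousse and Konan wrote the non-specialised character of each level $1$ standard module of $A_{n-1}^{(1)}$ as a sum of $(n-1)!$ infinite products with obviously positive coefficients. We study how many products are needed.

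First, we give explicit formulas of the same shape with $2^{n}n^{O(\log\log n)}$ products, and with exactly $2^{n-1}/n$ products when $n$ is a power of $2$.

Then we prove that at least $2^{n-1}/n$ products are necessary in a class of formulas containing all those of this shape and all those obtained by dissecting the root lattice. In particular, every orthogonal sublattice of finite index in $A_{n-1}$ has index at least $2^{n-1}/n$.

Finally, for arbitrary positive products, we prove the lower bound $1.638^n/(n+1)$ in type $A_{n-1}^{(1)}$, and we find the exact minimum in types $D_{2m}^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Background}
The coefficients of the character of a standard module over an affine Lie algebra are dimensions, but the Weyl--Kac formula \cite{Kac} produces them through cancellations. One therefore looks for formulas without subtraction. Finite sums of infinite products are among the simplest of these, as each product counts coloured partitions with congruence conditions.

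Let $n\geq2$ and let $\varepsilon_0,\dots,\varepsilon_{n-1}$ be the standard basis of $\R^n$. Let $V$ be the hyperplane of vectors with coordinate sum $0$. The root lattice of type $A_{n-1}$ is $Q=V\cap\Z^n$. It has covolume $\sqrt n$ and basis $\alpha_i=\varepsilon_{i-1}-\varepsilon_i$ $(1\leq i\leq n-1)$. For $0\leq\ell\leq n-1$, define $\omega_\ell\in V$ by $\ip{\omega_\ell}{\alpha_i}=\delta_{i,\ell}$, so that $\omega_0=0$. We set $q=e^{-\delta}$, where $\delta$ is the null root, and write
$$(x;p)_\infty=\prod_{k\geq0}(1-xp^k),\qquad [x;p]=(-x;p)_\infty(-p/x;p)_\infty.$$
The level $1$ characters of $A_{n-1}^{(1)}$ are given by the Kac--Peterson formula \cite{KP}:
\begin{equation}\label{eq:KP}
\chi_\ell:=e^{-\Lambda_\ell}\ch L(\Lambda_\ell)=\frac1{(q;q)_\infty^{n-1}}\sum_{\beta\in Q}e^\beta q^{|\beta|^2/2+\ip{\beta}{\omega_\ell}}.
\end{equation}

Combining perfect crystals with their generalisation of Primc's identity \cite{DK1}, Dousse and Konan recovered \eqref{eq:KP} and obtained the following.

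\begin{theorem}[Dousse--Konan \cite{DK2}]\label{th:DK}
Let $\beta_i=\alpha_1+2\alpha_2+\cdots+i\alpha_i$, $N_i=i(i+1)$ and $m_i=i$. For all $\ell\in\{0,\dots,n-1\}$,
\begin{equation}\label{eq:formula}
\chi_\ell=\left(\prod_{i=1}^{n-1}\frac{(q^{N_i};q^{N_i})_\infty}{(q;q)_\infty}\right)
\sum_{\substack{\gamma=\sum r_i\alpha_i\\0\leq r_i<m_i}}e^\gamma q^{|\gamma|^2/2+\ip{\gamma}{\omega_\ell}}
\prod_{i=1}^{n-1}\left[e^{\beta_i}q^{N_i/2+\ip{\gamma+\omega_\ell}{\beta_i}};q^{N_i}\right].
\end{equation}
\end{theorem}

This sum has $(n-1)!$ terms. Level $1$ formulas in other types were found in \cite{DK3}. At higher level, Dombos, Dousse and Jang \cite{DDJ} obtained partition identities for the principal specialisation, which is a single product. Setting $e^{\alpha_i}=1$ in $\chi_0/(q;q)_\infty$ gives the generating function for coloured Frobenius partitions, which Bringmann, Rolen and Woodbury \cite{BRW} expressed as a sum of products through a recursion on $n$. For the non-specialised characters $\chi_\ell$, we know of no earlier positive product formula shorter than Theorem \ref{th:DK} for general $n$, and of no lower bound on the length of such a formula.

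\subsection{Statement of results}
Let $\mathcal T$ be a planar binary tree with leaves $0,\dots,n-1$ from left to right, in which every internal vertex has two children. For $1\leq i\leq n-1$, we call \emph{vertex $i$} the last common ancestor of the leaves $i-1$ and $i$. This labels every internal vertex exactly once. If the left and right subtrees of vertex $i$ have $a_i$ and $b_i$ leaves, we set
\begin{equation}\label{eq:tree}
m_i=\lcm(a_i,b_i),\qquad
\beta_i=\frac{m_i}{a_i}\sum_{j=i-a_i}^{i-1}\varepsilon_j-\frac{m_i}{b_i}\sum_{j=i}^{i+b_i-1}\varepsilon_j,\qquad N_i=|\beta_i|^2.
\end{equation}
These are the familiar Haar vectors of the tree, scaled to lie in $Q$.

\begin{theorem}\label{th:tree}
Formula \eqref{eq:formula} holds with the data \eqref{eq:tree}, for every tree $\mathcal T$ and every $\ell$. The tree can be chosen so that the number $m_1\cdots m_{n-1}$ of products is at most
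$$\frac{2^{n-1}}n\,n^{2+2\log_2\log_2n},$$
and equals $2^{n-1}/n$ if $n$ is a power of $2$.
\end{theorem}

Theorem \ref{th:DK} is the case $a_i=i$, $b_i=1$. The numbers of products compare as follows.
$$\begin{array}{c|ccccccc}
n&3&4&5&6&7&8&16\\\hline
\text{Theorem \ref{th:DK}}&2&6&24&120&720&5040&1307674368000\\
\text{Theorem \ref{th:tree}}&2&2&8&8&48&16&2048
\end{array}$$

\begin{ex}
For $n=4$, with $x=e^{\alpha_1}$, $y=e^{\alpha_2}$ and $z=e^{\alpha_3}$,
$$\chi_0=\frac{(q^2;q^2)^2_\infty(q^4;q^4)_\infty}{(q;q)^3_\infty}
\Big([xq;q^2][zq;q^2][xy^2zq^2;q^4]+yq\,[x;q^2][z;q^2][xy^2zq^4;q^4]\Big).$$
\end{ex}

Our main result is a matching lower bound. To state it, we use a broad notion of product, in which no periodicity is required. A \emph{monomial} is an expression $e^\xi q^h$ with $\xi\in Q$ and $h\in\Z$, and $\xi$ is its \emph{classical part}.

\begin{defn}
A \emph{positive product} is a series $P=c\,x_0\prod_{i\geq1}f_i(x_i)$, with finitely or infinitely many factors, where $c>0$, the $x_i$ are monomials, and each $f_i\neq1$ is a power series in one variable with constant term $1$ and non-negative real coefficients. The \emph{directions} of $P$ are the lines spanned by the non-zero classical parts of the $x_i$, $i\geq1$.

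A \emph{positive formula of length $s$} is an identity $\chi_\ell=P_1+\cdots+P_s$ in which each $P_k$ is a positive product. The \emph{extremal set} $S(P)$ of a summand $P$ is the set of $\beta\in Q$ such that $e^\beta q^{|\beta|^2/2+\ip{\beta}{\omega_\ell}}$ occurs in $P$. The formula is \emph{regular} if each summand $P$ satisfies at least one of the following conditions:
\begin{itemize}
\item[(a)] the distinct directions of $P$ are linearly independent;
\item[(b)] no monomial of $P$ has the same classical part as a monomial of another summand;
\item[(c)] $S(P)$ is empty or a coset of a subgroup of $Q$.
\end{itemize}
\end{defn}

The summands in Theorems \ref{th:DK} and \ref{th:tree} satisfy all three conditions. Conditions (b) and (c) make no assumption on the number or the form of the factors.

\begin{theorem}\label{th:main}
Every regular positive formula for $\chi_\ell$ has length at least $2^{n-1}/n$.
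\end{theorem}

Since $2^{n-1}/n$ is an integer only if $n$ is a power of $2$, Theorems \ref{th:tree} and \ref{th:main} give the following.

\begin{cor}
The least length of a regular positive formula for $\chi_\ell$ is $2^{n+O(\log n\log\log n)}$. It equals $2^{n-1}/n$ if and only if $n$ is a power of $2$.
\end{cor}

On the way, we prove that a sublattice of finite index in $Q$ with an orthogonal basis has index at least $2^{n-1}/n$ (Corollary \ref{cor:index}). The least index of an orthogonal sublattice appears in coding theory as the number of paths in a minimal trellis. Banihashemi and Blake \cite{BB} determined it for several classical lattices, including $D_n$. We have not found our bound for $A_{n-1}$ in the literature.

Exponentially many products are needed even without regularity.

\begin{theorem}\label{th:general}
Every positive formula for $\chi_\ell$ has length at least $\lambda^n/(n+1)$, where $\lambda=2^{1-\log(4/3)}>1.638$.
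\end{theorem}

Here and below, $\log$ is the natural logarithm. We expect Theorem \ref{th:main} to hold for all positive formulas, but we have not been able to prove this. Without regularity, our results only place the growth rate of the least length between $1.638$ and $2$.

In some other types we can remove the hypothesis. The level $1$ characters of a simply laced algebra $X_r^{(1)}$ are again given by \eqref{eq:KP}, with $Q$ the root lattice of $X_r$, $\omega_\ell$ the classical part of the highest weight, and $r$ in place of $n-1$ \cite{KP}. So our definitions carry over.

\begin{theorem}\label{th:DE}
For the level $1$ standard modules of $D_{2m}^{(1)}$ $(m\geq2)$, $E_7^{(1)}$ and $E_8^{(1)}$, the least length of a positive formula is exactly $2^{m-1}$, $8$ and $16$, respectively.
\end{theorem}

The paper is organised as follows. Section \ref{sec:formulas} contains the proof of Theorem \ref{th:tree}. In Section \ref{sec:basics}, we describe the geometry of extremal sets. Section \ref{sec:tools} gives the inequality from which the constant $2^{n-1}/n$ arises, and we use it in Section \ref{sec:main} to prove Theorem \ref{th:main}. Theorems \ref{th:general} and \ref{th:DE} are proved in Section \ref{sec:general}.

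\section{Proof of the character formulas}\label{sec:formulas}

\subsection{Orthogonal sublattices}\label{sec:orth}
Let $\beta_1,\dots,\beta_{n-1}\in Q$ be non-zero and pairwise orthogonal, let $N_i=|\beta_i|^2$, and let $L$ be the lattice they span. The $N_i$ are even. For $\gamma\in Q$, orthogonality gives
$$\sum_{\beta\in\gamma+L}e^\beta q^{|\beta|^2/2+\ip\beta{\omega_\ell}}
=e^\gamma q^{|\gamma|^2/2+\ip\gamma{\omega_\ell}}\prod_{i=1}^{n-1}\sum_{k\in\Z}e^{k\beta_i}q^{N_ik^2/2+k\ip{\gamma+\omega_\ell}{\beta_i}}.$$
Apply Jacobi's triple product identity $\sum_kx^kp^{k(k-1)/2}=(p;p)_\infty[x;p]$ to each factor. By \eqref{eq:KP}, we obtain \eqref{eq:formula} with $\gamma$ running over any set of representatives of $Q/L$. As $(q^N;q^N)_\infty/(q;q)_\infty=\prod_{N\nmid j}(1-q^j)^{-1}$, this is a positive formula of length $[Q:L]$.

\subsection{Proof of Theorem \ref{th:tree}}
Consider two of the vectors \eqref{eq:tree}. Either their supports are disjoint, or one is constant on the support of the other. In both cases they are orthogonal.

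The coefficient of $\alpha_j$ in a vector of $Q$ is the sum of its coordinates of index less than $j$. Hence $\beta_i-m_i\alpha_i$ is a combination of the $\alpha_j$ such that $j$ is a descendant of $i$. The matrix expressing the $\beta_i$ in terms of the $\alpha_j$ is therefore triangular in a suitable order, with diagonal entries $m_i$. So the vectors $\sum r_i\alpha_i$ with $0\leq r_i<m_i$ represent $Q/L$, which proves \eqref{eq:formula}.

Let $t(n)$ be the least value of $m_1\cdots m_{n-1}$ over all trees, with $t(1)=1$, and let $E(n)=n\,t(n)/2^{n-1}$. Giving two children to every leaf shows that $t(2n)\leq2^{n-1}t(n)$. Joining two trees at a new root shows that $t(a+b)\leq ab\,t(a)t(b)$. Thus
\begin{equation}\label{eq:rec}
E(2n)\leq E(n),\qquad E(a+b)\leq\frac{a+b}2E(a)E(b).
\end{equation}
Iterating the first construction from a single leaf gives exactly $2^{n-1}/n$ products when $n$ is a power of $2$.

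We claim that $E(n)\leq2^{k2^k}$ whenever $n<2^{2^k}$. This is clear for $k=0$. For $k\geq1$, write $n=2^{2^{k-1}}a+b$ with $0\leq a,b<2^{2^{k-1}}$. With the convention $E(0)=1$, \eqref{eq:rec} and induction give
$$E(n)\leq nE(a)E(b)\leq2^{2^k}2^{(k-1)2^k}=2^{k2^k}.$$
For $n\geq2$, the least admissible $k$ satisfies $2^{2^k}\leq n^2$ and $k\leq1+\log_2\log_2n$. Hence $E(n)\leq n^{2+2\log_2\log_2n}$. \qed

\section{Basics on positive products}\label{sec:basics}

The substitution $e^\beta\mapsto e^\beta q^{-\ip\beta{\omega_\ell}}$ sends $\chi_\ell$ to $\chi_0$ and preserves all the notions defined above. From now on we take $\ell=0$.

For $S\subseteq Q$, let $\dens S=\limsup_{R\to\infty}|S\cap B_R|/|Q\cap B_R|$, where $B_R$ is the ball of radius $R$ centred at $0$. The extremal sets of the summands of a positive formula cover $Q$. So \emph{if each of them has density at most $d$, the formula has length at least $1/d$.}

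Fix a summand $P$ such that $S=S(P)$ is not empty. We identify $e^\beta q^d$ with the point $(\beta,d)$. As there are no cancellations, all the monomials of $P$ lie in the region $d\geq|\beta|^2/2$, and $S$ records those on its boundary.

\subsection{Reduction to binomial factors}
If $x_i$ has non-zero classical part, then $f_i$ is a polynomial, since the region contains no non-vertical ray. A boundary point is never interior to a segment contained in the region. So a monomial on the boundary can only use the first or the last term of such an $f_i$. The other factors multiply to a Laurent series in $q$, and a monomial on the boundary can only use its lowest term. Deleting the remaining terms and forgetting the coefficients, we get a product
\begin{equation}\label{eq:reduced}
P'=e^{\beta_0}q^{d_0}\prod_i(1+e^{\xi_i}q^{h_i}),\qquad\xi_i\in Q\setminus\{0\},\quad h_i\in\Z,
\end{equation}
whose monomials all occur in $P$, and which has the same directions and the same extremal set as $P$. We define on $V$ the function
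\begin{equation}\label{eq:Phi}
\Phi(y)=\inf_{(\beta,d)\text{ in }P'}\big(|y|^2-2\ip y\beta+2d\big).
\end{equation}
The quantity in brackets is at least $|y-\beta|^2$, so
\begin{equation}\label{eq:above}
\Phi(y)\geq\dist(y,Q)^2.
\end{equation}

\subsection{Expansion around an extremal weight}
Let $u\in S$, and choose a finite set $I$ of factors of \eqref{eq:reduced} whose second terms produce the monomial $(u,|u|^2/2)$. Put
$$(\xi^u_i,h^u_i)=\pm\big(\xi_i,\;h_i-\ip u{\xi_i}\big),$$
with the minus sign exactly when $i\in I$. For a finite set $T$, write $\xi^u_T=\sum_{i\in T}\xi^u_i$ and $h^u_T=\sum_{i\in T}h^u_i$.

\begin{lem}\label{lem:local}
Let $u\in S$.
\begin{enumerate}
\item For every finite $T$, we have $|\xi^u_T|^2\leq2h^u_T$. Every element of $S$ is of the form $u+\xi_T^u$ for some $T$ for which equality holds.
\item For every $i$, we have $h_i^u=|h_i-\ip u{\xi_i}|\geq|\xi_i|^2/2\geq1$.
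\item A bounded set meets the hyperplane $\ip y{\xi_i}=h_i$ for only finitely many $i$.
\item With $x_+=\max(x,0)$, we have $\Phi(u+y)=|y|^2-2\sum_i\big(\ip y{\xi^u_i}-h^u_i\big)_+$.
\end{enumerate}
\end{lem}

\begin{proof}
Switching the choice of term in the factors indexed by $T$ gives the monomial $(\beta,d)$ with
$$\beta=u+\xi^u_T,\qquad d-\frac{|\beta|^2}2=h^u_T-\frac{|\xi^u_T|^2}2.$$
Every monomial of $P'$ arises in this way. This proves (1), and (2) is the case $T=\{i\}$.

If the $i$-th hyperplane passes within distance $R$ of $u$, then $|\xi_i|^2/2\leq h^u_i\leq R|\xi_i|$. This leaves finitely many possible pairs $(\xi^u_i,h^u_i)$. By (1), each of them is repeated at most $2h^u_i/|\xi_i|^2$ times, which proves (3).

Finally, \eqref{eq:Phi} becomes $\Phi(u+y)=|y|^2-2\sup_T\big(\ip y{\xi^u_T}-h^u_T\big)$, which is (4).
\end{proof}

Everything in this section holds equally for the root lattices of types $D$ and $E$.

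\section{Tools for the proof of Theorem \ref{th:main}}\label{sec:tools}

The next lemma turns a pointwise inequality between periodic functions into an inequality between logarithms of their periods. This device is in the spirit of Chebyshev's estimates for prime numbers.

\begin{lem}\label{lem:key}
Let $v$ run over a finite set of non-zero vectors of $Q$, and let $\kappa_v\geq0$ and $N_v>0$. Assume that for all $y\in V$,
\begin{align}
\sum_v\kappa_v\ip yv^2&=|y|^2,\label{eq:frame}\\
\sum_v\kappa_v\dist(\ip yv,N_v\Z)^2&\geq\dist(y,Q)^2.\label{eq:dominate}
\end{align}
Then, with $c_v=\kappa_v|v|^2$, we have $\prod_vN_v^{c_v}\geq4^{n-1}/n$.
\end{lem}

\begin{proof}
Taking traces in \eqref{eq:frame} gives $\sum c_v=n-1$. Let $B(t)=\{t\}(1-\{t\})$, where $\{t\}$ is the fractional part of $t$, and let $\mathbf 1=(1,\dots,1)$. We use \eqref{eq:dominate} only at the points $y_j(t)=t(\varepsilon_j-\mathbf 1/n)$.

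We first check that
\begin{equation}\label{eq:ray}
\dist(y_j(t),Q)^2\geq nB(t/n)-B(t).
\end{equation}
Both sides have period $n$, so we may assume $0\leq t<n$. For $\beta\in Q$, the vector $z=t\varepsilon_j-\beta$ has coordinate sum $t$. Therefore
$$|y_j(t)-\beta|^2=|z|^2-\frac{t^2}n=nB(t/n)+\sum_kz_k(z_k-1).$$
For $k\neq j$, the coordinate $z_k$ is an integer, so $z_k(z_k-1)\geq0$. As $z_j\in t+\Z$, we have $z_j(z_j-1)\geq-B(t)$. This gives \eqref{eq:ray}.

Next, $\ip{y_j(t)}v=tv_j$, and $\dist(tv_j,N\Z)\leq|v_j|\dist(t,N\Z)$ because $v_j$ is an integer. Summing \eqref{eq:dominate} over $j$, we obtain for all $t>0$
\begin{equation}\label{eq:onevar}
\sum_vc_v\dist(t,N_v\Z)^2\geq n^2B(t/n)-nB(t).
\end{equation}

We integrate this against $t^{-3}\,dt$ on $[\epsilon,\infty)$, for a small $\epsilon>0$. Since $B(t)=t-t^2$ on $[0,1]$, there is a constant $C$ such that $\int_\epsilon^\infty B(t)t^{-3}dt=1/\epsilon+\log\epsilon+C$ for all $\epsilon\leq1$. Put $K=\log\epsilon+C$. By scaling,
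$$\int_\epsilon^\infty a^2B(t/a)\frac{dt}{t^3}=\frac a\epsilon+K-\log a\qquad(a\geq\epsilon).$$
Hence the right-hand side of \eqref{eq:onevar} has integral $-(n-1)K-\log n$. For the left-hand side, we use the identity
$$\dist(t,N\Z)^2=N^2B(t/N)-2(N/2)^2B(2t/N).$$
It holds because both sides are even, have period $N$, and equal $t^2$ on $[0,N/2]$. It gives
$$\int_\epsilon^\infty\dist(t,N\Z)^2\frac{dt}{t^3}=\log(N/4)-K.$$
As $\sum c_v=n-1$, the terms in $K$ cancel, and we are left with $\sum_vc_v\log(N_v/4)\geq-\log n$.
\end{proof}

\begin{cor}\label{cor:index}
If $L\subseteq Q$ is spanned by $n-1$ pairwise orthogonal non-zero vectors, then $[Q:L]\geq2^{n-1}/n$.
\end{cor}

\begin{proof}
Let $v$ run over these vectors, with $N_v=|v|^2$ and $\kappa_v=1/N_v$. Then \eqref{eq:frame} holds, $c_v=1$, and the left-hand side of \eqref{eq:dominate} is $\dist(y,L)^2\geq\dist(y,Q)^2$. Thus $[Q:L]^2=\frac1n\prod_vN_v\geq4^{n-1}/n^2$.
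\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Let $P$ be a summand with $S=S(P)\neq\emptyset$. We show that each of the conditions (a), (b) and (c) implies $\dens S\leq n/2^{n-1}$.

\subsection{The case (a)}
If the directions of $P$ do not span $V$, then $S$ lies in an affine hyperplane and has density $0$. Otherwise, choose a primitive vector $v_j\in Q$ on each of the $n-1$ directions. Then $S$ lies in a coset of $L=\bigoplus\Z v_j$. If the $v_j$ are pairwise orthogonal, we conclude by Corollary \ref{cor:index}.

In the remaining case, we may assume that $\ip{v_1}{v_2}>0$. Suppose that $u$ and $u+av_1+bv_2$ both belong to $S$. By Lemma \ref{lem:local}(1), we can write $av_1+bv_2=\xi^u_T$ with $2h^u_T=|\xi^u_T|^2$. Split $T$ into the indices whose direction is $\R v_1$ and the others. By linear independence, the corresponding sums of the $\xi_i^u$ are $av_1$ and $bv_2$. Applying Lemma \ref{lem:local}(1) to both parts gives
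$$|av_1|^2+|bv_2|^2\leq2h^u_T=|av_1+bv_2|^2,$$
so $ab\geq0$. Therefore $S$ meets every line parallel to $v_1-v_2$ at most once, and $\dens S=0$.

\subsection{The case (b)}
Let $\beta$ be the classical part of a monomial of $P'$. The monomial $(\beta,|\beta|^2/2)$ occurs in some summand, which must be $P$ by (b). So it also occurs in $P'$.

Let $\xi_j$ and $\xi_k$ be non-parallel, and choose $y$ with $\ip y{\xi_j}=h_j$ and $\ip y{\xi_k}=h_k$. By Lemma \ref{lem:local}(2) and (3), the set $I=\{i:\ip y{\xi_i}>h_i\}$ is finite. The four monomials $(\beta,d)$ of $P'$ given by the sets $I\cup J$, for $J\subseteq\{j,k\}$, all maximise $\ip y\beta-d$. Each of them therefore has the least possible $d$ for its $\beta$, so that $d=|\beta|^2/2$. The alternating sum of these four equalities is $\ip{\xi_j}{\xi_k}=0$. Hence distinct directions are orthogonal, and (a) holds.

\subsection{The case (c)}
A coset of a subgroup of infinite index has density $0$. So let $S=u_0+L$, with $L$ of finite index. We will average $\Phi$ over $S$ to obtain the hypotheses of Lemma \ref{lem:key}.

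Choose a primitive vector $v\in Q$ on each direction, and define $N_v>0$ by $\ip Lv=N_v\Z$. If $\xi_i=kv$, some $u\in S$ satisfies $|h_i-\ip u{\xi_i}|\leq|k|N_v/2$. Lemma \ref{lem:local}(2) then gives $N_v\geq|v|^2$. Thus, with $L^*$ the dual lattice of $L$,
\begin{equation}\label{eq:dual}
v/N_v\in L^*,\qquad|v/N_v|^2\leq1/N_v.
\end{equation}
In particular, there are finitely many directions. By Lemma \ref{lem:local}(4), we can write
$$\Psi(y):=\Phi(u_0+y)=|y|^2-2\sum_vg_v(\ip yv),$$
where each $g_v$ is convex and piecewise linear. By Lemma \ref{lem:local}(2), $g_v$ is differentiable at the points of $N_v\Z$.

At each $u\in L$, the function $\Psi$ attains its minimum $0$, so $\sum_vg_v'(\ip uv)v=u$. It follows that for $u,w\in L$,
\begin{equation}\label{eq:increments}
\sum_v\big(g_v'(\ip{u+w}v)-g'_v(\ip uv)\big)\ip wv=|w|^2.
\end{equation}
All the terms on the left are non-negative by convexity. Choosing $w$ with $\ip wv=N_v$, we see that $g_v'(x+N_v)-g_v'(x)$ is bounded for $x\in N_v\Z$. This ensures that all the functions averaged below are bounded.

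Let $\mathsf M$ be a translation-invariant mean on bounded functions of $u\in L$, for instance the limit along an ultrafilter of the averages over large balls. Fix $v$, and abbreviate $g=g_v$, $N=N_v$ and $x=\ip uv$. Define $\kappa_v\geq0$ by $\mathsf M\big(g'(x+N)-g'(x)\big)=\kappa_vN$. By invariance,
\begin{equation}\label{eq:mean}
\mathsf M\big(g'(x+s)-g'(x+s')\big)=\kappa_v(s-s')\qquad(s,s'\in N\Z).
\end{equation}
Applying $\mathsf M$ to \eqref{eq:increments} now gives \eqref{eq:frame} for $y\in L$, and hence for all $y\in V$.

For real $t$, put $G_v(t)=\mathsf M\big(g(x+t)+g(x-t)-2g(x)\big)$. The slope $a(x)=(g(x+N)-g(x))/N$ differs from $g'(x)$ by a bounded function, so \eqref{eq:mean} also holds with $a$ in place of $g'$. For $s=mN$ with $m\geq0$, we get
$$G_v(\pm s)=N\sum_{k=0}^{m-1}\mathsf M\big(a(x+kN)-a(x+kN-s)\big)=\kappa_vs^2.$$
Now let $s\in N\Z$ be nearest to $t$. We bound $g(x+t)$ and $g(x-t)$ from below by the tangent lines at $x+s$ and $x-s$. With \eqref{eq:mean}, this gives
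$$G_v(t)\geq G_v(s)+2\kappa_vs(t-s)=\kappa_v\big(t^2-\dist(t,N_v\Z)^2\big).$$
Using \eqref{eq:above}, the equality $\Psi(u)=0$ and \eqref{eq:frame}, we deduce that
$$\dist(y,Q)^2\leq\mathsf M\left(\frac{\Psi(u+y)+\Psi(u-y)}2\right)=|y|^2-\sum_vG_v(\ip yv)\leq\sum_v\kappa_v\dist(\ip yv,N_v\Z)^2.$$
This is \eqref{eq:dominate}. By Lemma \ref{lem:key}, $\sum_vc_v\log N_v\geq\log(4^{n-1}/n)$.

It remains to pass to the index of $L$. For a set $J$ of $n-1$ of the vectors $v$, let $p_J$ be the Gram determinant of $(\sqrt{\kappa_v}\,v)_{v\in J}$. In an orthonormal basis of $V$, the Cauchy--Binet formula reads
$$\det\Big(\sum_vt_v\kappa_vvv^T\Big)=\sum_Jp_J\prod_{v\in J}t_v.$$
By \eqref{eq:frame}, the matrix is the identity when all $t_v=1$. Taking the value and the first derivatives at this point gives $\sum_Jp_J=1$ and $\sum_{J\ni v}p_J=c_v$. So $\sum_vc_v\log N_v$ is an average of the numbers $\sum_{v\in J}\log N_v$ over bases $J$ of $V$. One of these bases therefore satisfies $\prod_{v\in J}N_v\geq4^{n-1}/n$. By \eqref{eq:dual} and Hadamard's inequality,
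$$\frac1{n[Q:L]^2}=\covol(L^*)^2\leq\prod_{v\in J}\left|\frac v{N_v}\right|^2\leq\frac n{4^{n-1}}.$$
Hence $\dens S=1/[Q:L]\leq n/2^{n-1}$, and Theorem \ref{th:main} is proved. \qed

\section{Proof of Theorems \ref{th:general} and \ref{th:DE}}\label{sec:general}

In this section, $P$ is an arbitrary summand with $S=S(P)\neq\emptyset$.

\subsection{Proof of Theorem \ref{th:general}}
We count the points of $S$ in unit cubes. For $J\subseteq\{0,\dots,n-1\}$, let $\mathbf 1_J$ be the indicator vector of $J$. Writing $\xi(j)$ for the coordinates of $\xi\in Q$, we have
\begin{equation}\label{eq:conform}
|\xi|^2-2\ip\xi{\mathbf 1_J}=\sum_{j\in J}\xi(j)(\xi(j)-1)+\sum_{j\notin J}\xi(j)(\xi(j)+1)\geq0.
\end{equation}
We say that $\xi$ \emph{conforms to $J$} if equality holds, that is, if its coordinates lie in $\{0,1\}$ on $J$ and in $\{0,-1\}$ elsewhere. For $u\in S$, call an index $i$ \emph{tight} if $2h^u_i=|\xi_i^u|^2$ and $\xi^u_i$ has coordinates in $\{0,\pm1\}$. By Lemma \ref{lem:local}(3), there are finitely many tight indices. Let $t(u,J)$ be the number of those for which $\xi^u_i$ conforms to $J$.

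For $z\in\Z^n$, let $D(z)=\{u\in S:z-u\in\{0,1\}^n\}$. We claim that for $u\in S$,
\begin{equation}\label{eq:cube}
|D(u+\mathbf 1_J)|\leq2^{t(u,J)}.
\end{equation}
Indeed, if $u'$ belongs to this set, then $u'-u$ conforms to $J$. By Lemma \ref{lem:local}(1), we have $u'-u=\xi^u_T$ with
$$2h^u_T=|\xi^u_T|^2=2\ip{\xi^u_T}{\mathbf 1_J}.$$
But $2h^u_i\geq|\xi^u_i|^2\geq2\ip{\xi_i^u}{\mathbf 1_J}$ for every $i$, by \eqref{eq:conform}. So every $i\in T$ is tight and $\xi_i^u$ conforms to $J$, which proves \eqref{eq:cube}.

Next, fix $u$ and choose $J$ uniformly at random. If $i$ is tight, then $\xi^u_i$ has $h^u_i$ coordinates equal to $1$ and as many equal to $-1$. It thus conforms to $J$ with probability $4^{-h^u_i}$. With $\phi(h)=4^{-h}/h$, we get
$$\mathbb E\,t(u,J)=\sum_{j=0}^{n-1}\ \sum_{\substack{i\text{ tight}\\\xi_i^u(j)=1}}\phi(h^u_i).$$
Fix $j$, and let $\eta_1\leq\eta_2\leq\cdots$ be the values $h^u_i$ in the inner sum. The sum of any $k$ of the corresponding vectors has $j$-th coordinate $k$, and its other coordinates are integers adding up to $-k$. Its squared length is therefore at least $k^2+k$, and Lemma \ref{lem:local}(1) gives
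$$\eta_1+\cdots+\eta_k\geq1+2+\cdots+k.$$
Since $\phi$ is convex and decreasing, Abel summation yields
$$\sum_k\big(\phi(\eta_k)-\phi(k)\big)\leq\sum_k\phi'(\eta_k)(\eta_k-k)\leq0.$$
So the inner sum is at most $\sum_{k\geq1}\phi(k)=\log(4/3)$. By Jensen's inequality,
$$\sum_J2^{-t(u,J)}\geq2^{n-n\log(4/3)}=\lambda^n.$$

Finally, sum this over $u\in S\cap B_R$, and group the pairs $(u,J)$ according to $z=u+\mathbf 1_J$. By \eqref{eq:cube}, each $z$ contributes at most $1$. These $z$ lie in $n+1$ translates of $Q$ and have length at most $R+\sqrt n$, so there are at most $(n+1+o(1))|Q\cap B_R|$ of them. Hence $\dens S\leq(n+1)/\lambda^n$. \qed

\subsection{Proof of Theorem \ref{th:DE}}
Now let $Q$ be one of the lattices $D_{2m}$, $E_7$ and $E_8$, and let $r$ be its rank. The covolumes are $2$, $\sqrt2$ and $1$, so the number in the theorem is $2^{r/2}/\covol Q$. Each of these lattices contains $r$ pairwise orthogonal roots. The construction of Section \ref{sec:orth} therefore gives a positive formula of this length.

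For the lower bound, let $u\in S$ and consider, in orthonormal coordinates, the polytope
$$C_u=\{y\in[-r,r]^r:\ip y{\xi^u_i}\leq h^u_i\text{ for all }i\}.$$
By Lemma \ref{lem:local}(4), $\Phi(y)=|y-u|^2$ on $u+C_u$. So the sets $u+C_u$ have disjoint interiors, and it suffices to show that $\vol C_u\geq2^{r/2}$.

Every point $y$ on a face of $C_u$ of codimension $k\geq1$ satisfies $|y|^2\geq k/2$. This is clear on the boundary of the cube. Otherwise, $\ip y{\xi_i^u}=h^u_i$ for all $i$ in a set $T$ of size $k$. Then Lemma \ref{lem:local} gives $h^u_T=\ip y{\xi^u_T}\leq|y|\sqrt{2h^u_T}$, so $|y|^2\geq h^u_T/2\geq k/2$.

We conclude with the simplex argument of Rogers \cite{Rog}, in the form used by Karasev \cite{Kar} for sections of cubes. For each complete flag $F_1\supset\cdots\supset F_r$ of proper faces, let $a_k$ be the point of $F_k$ nearest to $0$. The non-degenerate simplices with vertices $0,a_1,\dots,a_r$ tile $C_u$.

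Let $b_k=(1,\dots,1,0,\dots,0)/\sqrt2$, with $k$ non-zero entries. For $j\leq k$, we have $a_k\in F_j$, and hence
$$\ip{a_j}{a_k}\geq|a_j|^2\geq j/2=\ip{b_j}{b_k}.$$
So the linear map $a_k\mapsto b_k$ does not increase the length of any vector in the simplex. The proportion of this simplex lying in the ball $B_{1/2}$ is thus at most the corresponding proportion for the simplex with vertices $0,b_1,\dots,b_r$. The latter equals $\vol(B_{1/2})/2^{r/2}$, since the images of that simplex under signed permutations tile a cube of side $\sqrt2$. As $B_{1/2}\subset C_u$, summing over the flags gives
$$\vol B_{1/2}\leq\vol C_u\cdot\frac{\vol B_{1/2}}{2^{r/2}}.$$
Therefore $\vol C_u\geq2^{r/2}$ and $\dens S\leq2^{-r/2}\covol Q$. \qed

\begin{thebibliography}{BRW}

\bibitem[BB]{BB} A.~H. Banihashemi and I.~F. Blake, \emph{Trellis complexity and minimal trellis diagrams of lattices}, IEEE Trans. Inform. Theory \textbf{44} (1998), 1829--1847.

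\bibitem[BRW]{BRW} K.~Bringmann, L.~Rolen and M.~Woodbury, \emph{Formulas for Jacobi forms and generalized Frobenius partitions}, arXiv:1610.01329.

\bibitem[DDJ]{DDJ} B.~Dombos, J.~Dousse and J.~Jang, \emph{Grounded partitions of type $A_n^{(1)}$ at level $\ell$, Andrews--Gordon type identities and cylindric partitions}, arXiv:2612.18559.

\bibitem[DK1]{DK1} J.~Dousse and I.~Konan, \emph{Generalisations of Capparelli's and Primc's identities, I: coloured Frobenius partitions and combinatorial proofs}, arXiv:1911.13191.

\bibitem[DK2]{DK2} J.~Dousse and I.~Konan, \emph{Generalisations of Capparelli's and Primc's identities, II: perfect $A_{n-1}^{(1)}$ crystals and explicit character formulas}, arXiv:1911.13189.

\bibitem[DK3]{DK3} J.~Dousse and I.~Konan, \emph{Multi-grounded partitions and character formulas}, arXiv:2103.04983.

\bibitem[Kac]{Kac} V.~G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

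\bibitem[KP]{KP} V.~G. Kac and D.~H. Peterson, \emph{Infinite-dimensional Lie algebras, theta functions and modular forms}, Adv. Math. \textbf{53} (1984), 125--264.

\bibitem[Kar]{Kar} R.~Karasev, \emph{Rogers's proof of Vaaler's theorem}, preprint, 2025.

\bibitem[Rog]{Rog} C.~A. Rogers, \emph{The packing of equal spheres}, Proc. London Math. Soc. (3) \textbf{8} (1958), 609--620.

\end{thebibliography}

\end{document}
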